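\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{{\cal E}}
\def\B{{\cal B}}

\title{Tidal decompression of irrotational binary neutron stars in general
relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a stationary tidal field changes the density of
an irrotational relativistic star. The Einstein equations are treated to second
order in the tidal field, without conformal flatness and without any expansion
in the compactness. For every barotropic equation of state and every radially
stable star, we prove that a gravitoelectric tide of any multipole order lowers
the density of each layer, the center included. It also raises the maximum
baryon mass. A gravitomagnetic tide has the opposite effects. The magnitudes
are given by an explicit quadrature. Since the gravitoelectric quadrupole
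dominates in a wide binary, the central density there is below that of the
isolated star, whatever the equation of state, compactness and mass ratio.
\end{abstract}

\maketitle

Coalescing neutron star binaries are now observed as sources of gravitational
waves, and the interpretation of the signals depends on how each star responds
to the field of its companion. Viscosity is too weak to lock the spins to the
orbit \cite{Visc}, so stars that start with slow rotation are described by
irrotational flows. Whether such stars are compressed during the inspiral
became an issue when Wilson, Mathews and Marronetti \cite{WMM} reported that
they could collapse before merging. Most of that effect was traced to an error
in the field equations \cite{Flana99}, although a smaller compression was still
reported for irrotational models \cite{MMW99}. Bonazzola, Gourgoulhon and Marck
\cite{BGM99} found instead that the central density decreases along an
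irrotational sequence of $\gamma=2$ polytropes with $M/R=0.14$. This was
confirmed for other masses and polytropes \cite{Sequences}. These results are
numerical, concern particular stars, and assume a conformally flat 3-metric.

On the analytical side, the decrease is known for Newtonian or nearly Newtonian
polytropes \cite{Lai96,TanigN00}. By matched asymptotic expansions, Flanagan
\cite{Flana98} showed that for a nonspinning star of any compactness the
leading change of the central energy density has the form\footnote{We set
$G=c=1$. Indices $i,j$ refer to a time slice and $A,B$ to a 2-surface in it.}
\be \label{e:flanagan}
\delta e_{\rm c}/e_{\rm c} = c_1\,\E_{ij}\E^{ij} + c_2\,\B_{ij}\B^{ij} \ .
\ee
Here $\E_{ij}$ and $\B_{ij}$ are the electric and magnetic tidal moments, and
$c_1$, $c_2$ describe the response of the star to a stationary tide. His
analysis does not give their signs. Thorne \cite{Thorn98} obtained $c_1<0$ and
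an increased maximum mass for stars near marginal stability, on the condition
that the energy needed to raise a given quadrupole moment decreases with the
stellar radius. He supported this condition by a dimensional estimate but did
not prove it. Favata \cite{Favat06} found $c_2>0$ for a polytrope with
Newtonian self-gravity. Recent second-order relativistic calculations
\cite{Nonlinear} are aimed at the quadrupolar response of specific models.

We prove here that $c_1<0<c_2$ for every radially stable star, with no further
condition. The same signs hold for all higher multipoles and for every layer of
the star. To our knowledge this had not been established in general relativity.
The method is to average the field equations over the surfaces of constant
pressure. It borrows from Israel's use of the level sets of the lapse
\cite{Israe67} and from the Newtonian averaging of Kippenhahn and Thomas
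\cite{KippeT70}. The averaged equations reduce to the radial pulsation equation
with two source terms, whose signs can be determined.

\bigskip
The matter is a perfect fluid at zero temperature, with baryon density $n$,
energy density $e$, pressure $p$ and specific enthalpy $h=(e+p)/(m_{\rm B}n)$.
We choose $m_{\rm B}$ so that $H=\ln h$ vanishes at $p=0$. For $p>0$ the
equation of state (EOS) is smooth, with $e>0$ and $c_s^2=dp/de>0$. It is
otherwise arbitrary.

We consider a family of stationary solutions, defined in a neighborhood of the
star and labeled by the tidal amplitude $\epsilon$. For $\epsilon=0$ it is a
static spherical star of mass $M$ and radius $R$. Its first-order part is a
finite sum of the usual tides with $\ell\geq2$ \cite{Love}, namely static ones
of even parity (electric) and irrotational ones of odd parity (magnetic). As is
customary in perturbation theory, we assume that the fields are regular at the
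center and can be expanded to order $\epsilon^2$. We assume the same of the
area and the enclosed baryon mass of the surfaces $H={\rm const}$, with
coefficients continuous up to $H=0$. We call these surfaces {\em isobars}. For
small $\epsilon$ they are nested topological spheres. Terms of order
$\epsilon^3$ are dropped throughout, and $\epsilon$ is absorbed in the
perturbations.

In an irrotational flow the 4-velocity satisfies $h{\bf u}=\nabla\Psi$, and
stationarity makes the derivative of $\Psi$ along the Killing vector constant
\cite{Potential,BGM99}. We can therefore take the time coordinate proportional
to $\Psi$. The fluid then moves orthogonally to the slices, and the lapse
$N=\exp\nu$ obeys
\be \label{e:first}
H+\nu={\rm const} \ .
\ee
Let $\gamma_{ij}$ be the 3-metric, $D_i$ its connection, $R_{ij}$ its Ricci
tensor, $\beta^i$ the shift and $K_{ij}=D_{(i}\beta_{j)}/N$. Baryon
conservation gives $K^i{}_i=-\beta^iD_i\ln n/N$. This is of second order,
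because the first-order shift has odd parity and is tangent to the spheres. The
Hamiltonian constraint and the evolution equations of the 3+1 formalism thus
become
\begin{gather}
R^i{}_i=16\pi e+K_{ij}K^{ij} \ , \qquad
D_iD^iN/N=4\pi(e+3p)+K_{ij}K^{ij} \ , \label{e:ham}\\
R_{ij}=D_iD_jN/N+4\pi(e-p)\gamma_{ij}+\Lambda_{ij} \ , \qquad
\Lambda_{ij}=2K_{il}K^l{}_j-{\cal L}_\beta K_{ij}/N \ . \label{e:ricci}
\end{gather}

On an isobar, let $\perp$ denote the outward unit normal, $2\hat k$ the trace
of the second fundamental form, $\sigma_{AB}$ its trace-free part and $\kappa$
the Gaussian curvature. Set $\sigma^2=\sigma_{AB}\sigma^{AB}$, $\hat a=|D\nu|$
and $w=4\pi(e+p)$. Since $N$ is constant on the isobar,
Eqs.~(\ref{e:ham}) and (\ref{e:ricci}) give
$R_{\perp\perp}=2w-2\hat k\hat a+K_{ij}K^{ij}+\Lambda_{\perp\perp}$. The Gauss
equation is then
\be \label{e:gauss}
\hat k^2-\tfrac12\sigma^2+2\hat k\hat a
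 =\kappa+8\pi p+\tfrac12K_{ij}K^{ij}+\Lambda_{\perp\perp} \ .
\ee
Neighboring isobars are a distance $d\nu/\hat a$ apart, so the standard
formulas for the variation of area and mean curvature read
\be \label{e:var}
\frac{d}{d\nu}\oint dS=\oint\frac{2\hat k}{\hat a}\,dS \ , \qquad
\frac{d}{d\nu}\oint\hat k\,dS=\oint\hat k\,dS
 +\oint\Big[\hat k^2-w-\tfrac12\big(\sigma^2+K_{ij}K^{ij}
 +\Lambda_{\perp\perp}\big)\Big]\frac{dS}{\hat a} \ .
\ee

\bigskip
In the unperturbed star, let $r$ be the areal radius, $m(r)$ the mass function
and $b=(1-2m/r)^{1/2}$. A dot denotes the derivative with respect to the proper
radial distance $s$, and $N\to1$ at infinity. The values of $\hat k$ and
$\hat a$ are $k=b/r=\dot r/r$ and $a=\dot\nu$. With $f=a+k$, the
Tolman-Oppenheimer-Volkoff equations give
\be \label{e:tov}
\begin{gathered}
ak=m/r^3+4\pi p \ , \qquad k^2+2ak=1/r^2+8\pi p \ , \\
\dot k=ak-k^2-w \ , \qquad \dot a=4\pi(e+3p)-a^2-2ak \ , \qquad
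\dot f=ak-a^2-1/r^2 \ .
\end{gathered}
\ee
We shall need Buchdahl's inequalities \cite{Buchd59}, in the form
\be \label{e:buch}
ra<1+b \ , \qquad 0<a<4k \ .
\ee
We recall the proof. Since $e$ decreases outward, so does $m/r^3$. So does
$Na/r$, whose derivative is $N(4\pi e-3m/r^3)/r$. Hence
$N>\int_0^sNa\,ds\geq(Na/r)\int_0^rr'(1-2mr'^2/r^3)^{-1/2}dr'=Nra/(1+b)$.
Together with $rab\geq m/r=(1-b^2)/2$ this gives $b>1/3$, and therefore
$a/k<1+1/b<4$.

Consider now an electric tide at first order. Let $Y$ be a real spherical
harmonic of degree $\ell$ and unit mean square, and put
$\lambda=(\ell-1)(\ell+2)\geq4$. In the Regge-Wheeler gauge \cite{Love} the
metric is diagonal, $g_{tt}=-N^2(1+2\phi Y)$, $g_{ss}=1-2\phi Y$, and the
angular part is conformal to the round metric. The coordinate spheres therefore
have no shear. By Eq.~(\ref{e:first}) the isobars are displaced from them by
$\psi Y$, where $\psi=-\phi/a$. On the isobars we thus have
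\be \label{e:lin}
\hat a=a(1-\alpha Y) \ , \qquad \hat k=k+\eta Y \ , \qquad
\sigma_{AB}=-\psi\,(\nabla_A\nabla_BY)^{\rm TF} \ , \qquad
\alpha=\dot\psi+a\psi \ ,
\ee
for some function $\eta$. It follows that
$\nabla^B\sigma_{AB}=\lambda\psi\nabla_AY/(2r^2)$ and that the mean of
$\sigma^2$ is $\lambda(\lambda+2)\psi^2/(2r^4)$. The Codazzi equation
$\nabla^B\sigma_{AB}-\nabla_A\hat k=R_{\perp A}=\nabla_A\hat a$ gives
\be \label{e:eta}
\eta=a\alpha+\lambda\psi/(2r^2) \ .
\ee
At this order the lapse equation in (\ref{e:ham}) is
$\partial_\perp\hat a+\hat a^2+2\hat k\hat a=4\pi(e+3p)$, with
$\partial_\perp=(1-\alpha Y)\,d/ds$. Its perturbation at fixed $H$ is
$a\dot\alpha+2(\dot a+a^2+ak)\alpha=2a\eta$. Therefore
\be \label{e:clairaut}
\frac{d}{ds}(N\psi)=N\alpha \ , \qquad
\frac{d}{ds}(r^2a^2\alpha)=\lambda a^2\psi \ .
\ee
This is the static tidal equation written in the form of Clairaut's equation.
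It does not contain the sound speed.

For a magnetic tide the only first-order perturbation of the metric is
$\beta^A=\omega(s)Y^A$, where $Y^A$ is an odd vector harmonic of unit mean
square on the unit sphere. The means of $K_{\perp A}K_\perp{}^A$ and
$K_{AB}K^{AB}$ are $r^2\dot\omega^2/(4N^2)$ and $\lambda\omega^2/(2N^2)$. From
${\cal L}_\beta K_{ss}=2K_{sA}\dot\beta^A$ we get
$\Lambda_{\perp\perp}=-2K_{\perp A}K_\perp{}^A$. The momentum constraint
$D_jK^j{}_A=0$ is the known equation for irrotational magnetic tides
\cite{Love},
\be \label{e:omega}
\frac{d}{ds}\Big(\frac{r^4\dot\omega}{N}\Big)=\frac{\lambda r^2\omega}{N} \ .
\ee
Equations (\ref{e:clairaut}) and (\ref{e:omega}) hold outside the star as well.
For $\ell=2$ the amplitudes are fixed by
\be \label{e:norm}
(a\psi)^2/r^4\to\E_{ij}\E^{ij}/30 \ , \qquad
\omega^2/r^2\to4\,\B_{ij}\B^{ij}/45 \qquad (r\to\infty) \ .
\ee
These are the mean squares implied by the tidal potentials
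$\frac12\E_{ij}x^ix^j$ and $-\frac23\epsilon_{ijk}\B^j{}_lx^kx^l$.

The regular solutions $\psi$ and $\omega$ behave as $r^{\ell-1}$ at the center.
We choose the signs of the harmonics so that both start positive. Then,
everywhere in $0<r\leq R$,
\begin{gather}
0<\alpha<(\ell+2)f\psi \ , \label{e:boundE}\\
\omega>0 \ , \qquad v:=r\dot\omega/\omega>0 \ , \qquad
J:=\lambda+rfv-v^2>0 \ . \label{e:boundM}
\end{gather}
Indeed, each of $N\psi$ and $r^2a^2\alpha$ increases as long as the other is
positive, so both stay positive. The same holds for $\omega$ and
$r^4\dot\omega/N$. Next, $y=\alpha/\psi$ satisfies
$\dot y=\lambda/r^2-y^2+y\,[3a+2k-8\pi(e+3p)/a]$, and
$y\simeq(\ell-1)/r<(\ell+2)f$ near the center. At a first point where
$y=(\ell+2)f$, Eqs.~(\ref{e:tov}) would give
\[
\dot f-\frac{\dot y}{\ell+2}
 =(\ell-2)a^2+8\pi\ell p+8\pi(e+3p)\frac fa>0 \ ,
\]
whereas the left side cannot be positive there.\footnote{Here and below, strict
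inequalities are needed only for $0<r<R$.} Finally, $J=4(\ell-1)$ at the
center, $r\dot v=J-4bv$, and $d(rf)/ds=r(8\pi p-a^2)$. At a first zero of $J$
we would have $v>rf$, and hence, by (\ref{e:buch}),
\[
r\dot J=4bv(2v-rf)+r^2v(8\pi p-a^2)>r^2v(4kf-a^2)>0 \ ,
\]
which is again impossible.

\bigskip
We turn to the second order. Let $\langle\cdot\rangle$ be the area average over
an isobar and $4\pi r^2$ its area. Put $\bar k=\langle\hat k\rangle$ and
$\bar a=\langle\hat a\rangle$. A layer has mean thickness
$d\bar s=\langle1/\hat a\rangle d\nu$ and baryon mass
$4\pi r^2m_{\rm B}n\,d\bar s$. None of these averages changes at first order.
The average of a product differs from the product of the averages by
covariances, for which Eqs.~(\ref{e:lin}) suffice:
\begin{gather*}
\bar a\langle1/\hat a\rangle=1+\alpha^2 \ , \qquad
\langle\hat k^2\rangle=\bar k^2+\eta^2 \ , \qquad
\langle\hat k\hat a\rangle=\bar k\bar a-a\alpha\eta \ , \\
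\langle\hat k/\hat a\rangle=\langle1/\hat a\rangle(\bar k+\alpha\eta) \ , \qquad
\langle\hat k^2/\hat a\rangle
 =\langle1/\hat a\rangle(\bar k^2+\eta^2+2k\alpha\eta) \ .
\end{gather*}
Different harmonics are orthogonal, and $K_{ij}$ enters Eqs.~(\ref{e:gauss})
and (\ref{e:var}) only at second order. The contributions of the various tides
therefore add, and we display one of each parity. The Gauss-Bonnet theorem gives
$\langle\kappa\rangle=1/r^2$ exactly, so Eqs.~(\ref{e:first}), (\ref{e:gauss})
and (\ref{e:var}) become the closed system
\be \label{e:avg}
\begin{gathered}
\bar k^2+2\bar k\bar a=\frac1{r^2}+8\pi p+F \ , \qquad
\frac{dH}{d\bar s}=-\bar a+a\alpha^2 \ , \\
\frac{d\ln r}{d\bar s}=\bar k+\alpha\eta \ , \qquad
\frac{d\bar k}{d\bar s}=\bar k\bar a-\bar k^2-w+T \ ,
\end{gathered}
\ee
where, by Eq.~(\ref{e:eta}),
\be \label{e:FT}
F=a^2\alpha^2+\frac{\lambda\psi^2}{2r^4}
  +\frac{\lambda\omega^2-r^2\dot\omega^2}{4N^2} \ , \qquad
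T=a(a-k)\alpha^2+\frac{\lambda a\alpha\psi}{r^2}-\frac{\lambda\psi^2}{2r^4}
  -\frac{\lambda\omega^2}{4N^2} \ .
\ee

Let $\Delta$ denote the second-order change at fixed enclosed baryon mass, and
set $x=\Delta r/r$ and $\theta=\Delta n/n=\Delta H/c_s^2$. Then
$4\pi\Delta p=w\Delta H$, $\Delta w=w(\theta+\Delta H)$ and
$\Delta(d\bar s)=-(2x+\theta)ds$. The system (\ref{e:avg}) gives
\begin{align}
f\Delta\bar k+k\Delta\bar a&=-x/r^2+w\Delta H+F/2 \ , \label{e:d1}\\
d(\Delta H)/ds&=-\Delta\bar a+a(2x+\theta)+a\alpha^2 \ , \label{e:d2}\\
\dot x&=\Delta\bar k-k(2x+\theta)+\alpha\eta \ , \label{e:d3}\\
d(\Delta\bar k)/ds&=-3k\Delta\bar k+(2w-1/r^2)x-k(a-k)(2x+\theta)+T+F/2 \ ,
\label{e:d4}
\end{align}
where Eq.~(\ref{e:d1}) has been used in Eq.~(\ref{e:d4}). One integration can
be done in closed form. For $Z=\Delta\bar k-(a-k)x$, Eqs.~(\ref{e:tov}),
(\ref{e:d3}) and (\ref{e:d4}) yield
$\dot Z+(a+2k)Z=T+F/2-(a-k)\alpha\eta$, that is,
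\[
\frac{d}{ds}(Nr^2Z)
 =\frac N2\Big(r^2a^2\alpha^2+\lambda f\alpha\psi
 -\frac{\lambda\psi^2}{2r^2}\Big)
 -\frac{r^4\dot\omega^2+\lambda r^2\omega^2}{8N} \ .
\]
The right side is a total derivative, because Eqs.~(\ref{e:tov}),
(\ref{e:clairaut}) and (\ref{e:omega}) imply
\be \label{e:total}
\begin{gathered}
\frac{d}{ds}(Nr^2a^2\alpha\psi)=Na^2(r^2\alpha^2+\lambda\psi^2) \ , \qquad
\frac{d}{ds}(Nf\psi^2)
 =N\Big[2f\alpha\psi-\Big(2a^2+\frac1{r^2}\Big)\psi^2\Big] \ , \\
\frac{d}{ds}\Big(\frac{r^4\omega\dot\omega}{N}\Big)
 =\frac{r^4\dot\omega^2+\lambda r^2\omega^2}{N} \ .
\end{gathered}
\ee
Near the center the isobars are small ellipsoids, so $x$ and $r\Delta\bar k$
are bounded and the integration constant vanishes. Thus
\be \label{e:Z}
Z=\frac{a^2\alpha\psi}{2}+\frac{\lambda f\psi^2}{4r^2}
 -\frac{r^2\omega\dot\omega}{8N^2} \ .
\ee
We eliminate $\Delta\bar k$ and $\Delta\bar a$, write $C=a^2+2ak+2m/r^3$, and
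are left with
\be \label{e:two}
\dot x=(a-3k)x-k\theta+Z+\alpha\eta \ , \qquad
k\frac{d\Delta H}{ds}=Cx-w\Delta H+ak\theta+fZ-\frac F2+ak\alpha^2 \ .
\ee

The sources acquire definite signs for all stars in the variables
\be \label{e:XU}
X=\frac{r^3}{N}\Big(x-\frac{\lambda\psi^2}{4r^2}-\frac{a\alpha\psi}{2}\Big) \ ,
\qquad U=\frac{wN^2}{b}\Delta H=\frac{4\pi N^2}{b}\Delta p \ .
\ee
The logarithmic derivative of $wN^2/b$ is $w/k-a/c_s^2$. The first identity in
(\ref{e:total}) gives
$d(a\alpha\psi)/ds=a(\alpha^2+\lambda\psi^2/r^2)-4\pi(e+3p)\alpha\psi$. With
these two relations Eqs.~(\ref{e:two}) become
\be \label{e:master}
\dot X=-A_1U+P \ , \qquad \dot U=A_2X+Q \ , \qquad
A_1=\frac{r^2b^2}{N^3wc_s^2}>0 \ , \qquad A_2=\frac{N^3wC}{r^2b^2}>0 \ .
\ee
Here $P$ and $Q$ are sums over the tides of the electric and magnetic terms
\begin{align}
P_{\rm E}&=\frac{r^3}{N}\Big\{\frac a2\Big(\alpha^2-3k\alpha\psi
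 +\frac{\lambda\psi^2}{r^2}\Big)+\big[a^2+2\pi(e+3p)\big]\alpha\psi\Big\} \ ,
 \label{e:PE}\\
Q_{\rm E}&=\frac{wN^2a}{2bk}\Big\{(2k-a)\alpha^2
 +\Big(2a^2+3ak+\frac{2m}{r^3}\Big)\alpha\psi
 +(a+2k)\frac{\lambda\psi^2}{r^2}\Big\} \ , \label{e:QE}\\
P_{\rm M}&=-\frac{r^4\omega^2v}{8N^3} \ , \qquad
Q_{\rm M}=-\frac{w\,\omega^2J}{8bk} \ . \label{e:PQM}
\end{align}

We claim that inside any star, stable or not,
\be \label{e:signs}
P_{\rm E}>0 \ , \qquad Q_{\rm E}>0 \ , \qquad
P_{\rm M}<0 \ , \qquad Q_{\rm M}<0 \ .
\ee
The last two follow from (\ref{e:boundM}). For $P_{\rm E}$, we have $k\leq1/r$
and $\lambda\geq4$, so the first parenthesis in (\ref{e:PE}) is at least
$\alpha^2-3\alpha\psi/r+4\psi^2/r^2>0$. For $Q_{\rm E}$ the claim is evident
where $a\leq2k$. Where $a>2k$, we apply (\ref{e:boundE}) twice, writing
$\ell+2=3+(\ell-1)$, to get $\alpha^2<3f\alpha\psi+\lambda f^2\psi^2$. It is
then enough to show that
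\[
3(a-2k)f\leq2a^2+3ak \qquad\mbox{and}\qquad
(a-2k)f^2\leq(a+2k)/r^2 \ .
\]
The first inequality is $a^2\leq6ak+6k^2$, which holds because $a<4k$. The
second says that $(ra-2b)(ra+b)^2/(ra+2b)\leq1$. This expression increases with
$ra$ for $ra>2b$. By (\ref{e:buch}) it is smaller than its value at $ra=1+b$,
which is $1-4b^3/(1+3b)$. This proves (\ref{e:signs}).

\bigskip
Without sources, Eqs.~(\ref{e:master}) are Chandrasekhar's equation for radial
pulsations at zero frequency \cite{Radial}, with $X=r^2\Delta r/N$. By his
variational principle, the squared frequency of the fundamental mode is the
minimum of $\int(\dot X^2/A_1-A_2X^2)\,ds$ over suitably normalized
displacements that are regular at the center. We call the star {\em stable} if
this minimum, computed with the equilibrium EOS, is positive. We call it
{\em marginally stable} if the minimum is zero.

Let $(X_*,U_*)$ be the source-free solution with $X_*=1$ and $U_*=0$ at the
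surface. For a stable or marginally stable star,
\be \label{e:star}
X_*>0 \ , \qquad U_*<0 \qquad (0<r<R) \ .
\ee
To see this, suppose that $X_*$ vanishes at some $r_0>0$. The function equal to
$X_*$ for $r>r_0$ and to zero for $r<r_0$ gives the variational integral the
value $-[X_*U_*]_{r_0}^R=0$. It is then a minimizer, and hence a solution. This
is impossible, since it vanishes on an interval but not identically. So
$X_*>0$, and $\dot U_*=A_2X_*$ gives $U_*<0$.

Consequently $X_*$ increases outward and has a limit $X_*(0)\geq0$, while
$U_*=O(1/r)$ at the center. Let $(X_0,U_0)$ be the regular source-free solution,
with $X_0=O(r^3)$ and $U_0(0)=-1$. The Wronskian is constant, so
\be \label{e:wronsk}
X_0U_*-U_0X_*=X_*(0) \ .
\ee
If it vanished, $X_*$ would be a mode of zero frequency. Hence $X_*(0)>0$ for a
stable star.

For the solution with sources, $W_*=XU_*-UX_*$ obeys $\dot W_*=U_*P-X_*Q$. At
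the center $X=O(r^3)$, so $W_*=-4\pi N_{\rm c}^2X_*(0)\,\delta p_{\rm c}$. To
find $W_*$ at the surface, let $\delta\mu$ be the change of enclosed baryon mass
at fixed $H$. Then $\delta\mu=r^2w\Delta H/(ha)$, so that
$U=N^2ha\,\delta\mu/(br^2)$. This tends to $M\delta M_{\rm B}/R^4$, where
$M_{\rm B}$ is the total baryon mass. Moreover, $x$ differs from the bounded
change of $\ln r$ at fixed $H$ by $-k\Delta H/a$, so $X=O(1/w)$. Since $w$
decreases outward, $U_*=O(w\,(R-r))$, and therefore $XU_*\to0$. Integrating
$\dot W_*$ over the star, we obtain
\be \label{e:main}
\frac{M}{R^4}\,\delta M_{\rm B}-4\pi N_{\rm c}^2X_*(0)\,\delta p_{\rm c}
 =I:=\int\big(X_*Q-U_*P\big)\,ds \ .
\ee
Only the spherical star and its linear perturbations enter $I$.

\bigskip
These equations pass several analytical tests. The lapse equation was used
above to eliminate $R_{\perp\perp}$, but its own average was not imposed.
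Differentiating the first of Eqs.~(\ref{e:avg}) and using the other three gives
$d\bar a/d\bar s=4\pi(e+3p)+\langle K_{ij}K^{ij}\rangle-\bar a^2-2\bar a\bar k
+a^2\alpha^2-2a\alpha\eta$, which is exactly that average. This checks $F$ and
$T$ in the strong field. In vacuum, Eqs.~(\ref{e:clairaut}) and (\ref{e:omega})
have the known $\ell=2$ solutions $a\psi\propto r(r-2M)$ and
$\omega\propto r-2M$. In the weak-field limit $P$ is negligible, and at fixed
baryon mass Eq.~(\ref{e:main}) becomes
\be \label{e:newt}
\delta H_{\rm c}=-\int_0^R g\,\Big[a\Big(\alpha^2+\frac{\lambda\psi^2}{r^2}\Big)
 -\frac{\ell-1}{2}\,r\omega^2\Big]dr \ , \qquad
g=\frac{nX_*}{n_{\rm c}X_*(0)} \ .
\ee
For a homogeneous star in an electric quadrupole, $g=1$ and $\psi=\alpha r$, so
$\delta H_{\rm c}/H_{\rm c}=-5\alpha^2$. This agrees with the expansion at fixed
volume of the exact value $H_{\rm c}=2\pi e/\sum_ia_i^{-2}$ for a static
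ellipsoid of semi-axes $a_i$.

For the $\gamma=2$ polytrope, $H_{\rm c}=M/R$ and
$g=\cos\xi+\xi\sin\xi+(\sin\xi-\xi\cos\xi)/\pi$, with $\xi=\pi r/R$. We
integrate the electric term by parts, using (\ref{e:total}) and
$d(g/m)/dr=-H_{\rm c}\xi^2/m^2$, and find
$\delta H_{\rm c}/H_{\rm c}=-\pi^2\psi(R)^2/(2R^2)$. For $\ell=2$ the surface
value of $a\psi$ is $15/\pi^2$ times that of the applied potential. The magnetic
term is an elementary integral. With (\ref{e:norm}) we get
\be \label{e:poly}
c_1=-\frac{15}{4\pi^2}\frac{R^6}{M^2}\simeq-0.380\,\frac{R^6}{M^2} \ , \qquad
c_2=\frac{2(\pi^4-10\pi^2+30)}{45\pi^4}\frac{R^5}{M}
 \simeq0.013\,\frac{R^5}{M} \ .
\ee
The value of $c_1$ is the known one \cite{TanigN00,Favat06}. Our $c_2$ is
smaller than the value $0.064\,R^5/M$ of Ref.~\cite{Favat06}. The metric used
there omits the part of $g_{00}$ quadratic in $\B_{ij}$, which contributes at
the same order. It reduces the mean inward acceleration from the Bernoulli value
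$2r\omega^2$ to the value $r\omega^2/2$ in Eq.~(\ref{e:newt}). Without it we
would find $0.052\,R^5/M$. We have not traced the remaining difference, which
may come from the use of the fundamental radial mode in that work.

\bigskip
We can now state the results. By (\ref{e:signs}) and (\ref{e:star}), each
electric multipole contributes positively to $I$ and each magnetic multipole
contributes negatively. Setting $\delta M_{\rm B}=0$ in Eq.~(\ref{e:main}) gives
the first result.

(i) {\em For any EOS and any stable star, the second-order change of the central
density at fixed baryon mass is}
\be \label{e:result}
\delta e_{\rm c}=-\frac{I}{4\pi N_{\rm c}^2\,c_s^2(0)\,X_*(0)} \ .
\ee
{\em It is strictly negative for every electric tide and strictly positive for
every magnetic tide. In particular, $c_1<0<c_2$.}

The conclusion extends to the whole star. Take a stable star in an electric tide
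with $\delta M_{\rm B}=0$. Then $W_*$ decreases outward and vanishes at the
surface, so $W_*>0$ inside. The function $X_0$ starts positive. As long as it is
positive, Eq.~(\ref{e:wronsk}) forces $U_0<0$ and hence $\dot X_0>0$. Thus
$X_0>0$ and $U_0<0$ throughout. The function $W_0=XU_0-UX_0$ vanishes at the
center and has derivative $U_0P-X_0Q<0$, so $W_0<0$. Solving for $X$ and $U$,
\[
X_*(0)\,X=X_0W_*-X_*W_0>0 \ , \qquad X_*(0)\,U=U_0W_*-U_*W_0<0 \ .
\]
For a magnetic tide, $W_*$, $W_0$, $X$ and $U$ all change sign. With
Eq.~(\ref{e:XU}) this proves the second result.

(ii) {\em In a stable star of fixed baryon mass, consider the isobar enclosing
any given fraction of the baryons, strictly between 0 and 1. An electric tide
lowers its pressure and density and increases its area. A magnetic tide does the
reverse.}

Finally, set $\delta p_{\rm c}=0$ in Eq.~(\ref{e:main}). This remains meaningful
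at marginal stability, where (\ref{e:star}) still holds. At a nondegenerate
maximum of $M_{\rm B}(p_{\rm c})$, the shift in the position of the maximum does
not affect its height at order $\epsilon^2$. Hence:

(iii) {\em For a stable or marginally stable star, the baryon mass supported by
a given central density changes by $\delta M_{\rm B}=R^4I/M$. A nondegenerate
maximum of the baryon mass that ends a stable branch is raised by every electric
tide and lowered by every magnetic tide.}

For nonspinning stars, (i) and (iii) give Thorne's conclusions \cite{Thorn98}
without his condition on the deformation energy, and along the entire stable
branch.

For a companion of mass $M'$ at separation $d$, one has
$\E_{ij}\E^{ij}=6M'^2/d^6+O(d^{-7})$ and $\B_{ij}\B^{ij}=O(d^{-7})$
\cite{Flana98,Favat06}. Flanagan's expansion (\ref{e:flanagan}) and result (i)
then give
\be
\frac{e_{\rm c}-e_{\rm c}^{\rm inf}}{e_{\rm c}^{\rm inf}}
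 =-6\,|c_1|\,\frac{M'^2}{d^6}+O(d^{-7}) \ , \qquad c_1\neq0 \ ,
\ee
where $e_{\rm c}^{\rm inf}$ is the central density in isolation. The decrease
found numerically in Ref.~\cite{BGM99} therefore occurs at all sufficiently
large separations in full general relativity, for every EOS, every stable
irrotational star and every mass ratio. The statement is asymptotic in $d$. We
have not bounded the terms of higher order in the tidal field or in its
frequency, so the last orbits before merger still require numerical solutions.

\end{document}
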